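\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{subs}[thm]{}

\title[Non-abelian arrangements]{The Strong Monodromy Conjecture for Non-abelian Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Strong Monodromy Conjecture, the poles of the topological and $p$-adic zeta functions of a polynomial give roots of its Bernstein-Sato polynomial. We prove this, at every prime, for all invariant polynomials on a reductive Lie algebra whose restriction to a Cartan subalgebra defines a hyperplane arrangement containing the root hyperplanes. Abelian Lie algebras give back ordinary arrangements. The candidate poles are indexed by a dense edge together with a nilpotent orbit, and Springer theory is used to show that each of them is a root.
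\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-constant complex polynomial vanishing at the origin, and let $\mu$ be a log resolution of its zero locus. Write $\sum a_iE_i$ for the divisor of $F\circ\mu$ and $\sum k_iE_i$ for the relative canonical divisor. If $E_I^\circ$ is the set of points lying on exactly those $E_i$ with $i\in I$, the {\it local topological zeta function} of Denef and Loeser \cite{DL} is
$$
Z_{top,F}(s)=\sum_I\chi(E_I^\circ\cap\mu^{-1}(0))\prod_{i\in I}\frac1{a_is+k_i+1}.
$$
The {\it Bernstein-Sato polynomial} $b_F(s)$ is the monic generator of the ideal of those $b(s)$ for which $b(s)F^s$ can be obtained from $F^{s+1}$ by a differential operator depending polynomially on $s$.

\begin{conj}[\cite{DL}]\label{conj} Let $s_0$ be a pole of $Z_{top,F}(s)$.
\begin{enumerate}
\item[(a)] The number $\exp(2\pi is_0)$ is a monodromy eigenvalue of the Milnor fiber of $F$ at some point of $F^{-1}(0)$.
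\item[(b)] The number $s_0$ is a root of $b_F(s)$.
\end{enumerate}
\end{conj}

Part (b) implies part (a). It is known for plane curves \cite{Lo}, and for poles of order at least $n-1$ in $n$ variables \cite{Es}. For hyperplane arrangements, Budur, Musta\c{t}\u{a} and Teitler \cite{BMT} proved (a) and reduced (b) to their $n/d$ conjecture. After work of Walther \cite{Wa} on tame arrangements, the $n/d$ conjecture was proved by Davis and Yang \cite{DY}; see also Wu \cite{Wu}.

Here we treat a non-abelian version of arrangements. Let $\fg$ be a complex reductive Lie algebra, with adjoint group $G$, Cartan subalgebra $\ft$, root system $\Phi$ and Weyl group $W$. Restriction $F\mapsto f=F|_\ft$ identifies $\bC[\fg]^G$ with $\bC[\ft]^W$. We say that $F\in\bC[\fg]^G$ is {\it of arrangement type} if $f$ is a product of polynomials of degree one and is divisible by every root. For $\fg=\mathfrak{gl}_n$, this means that $F$ is a symmetric product of affine functions of the eigenvalues, divisible by the discriminant. For abelian $\fg$, it means that $F$ defines a hyperplane arrangement.

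\begin{thm}\label{main} Let $\fg$ be any reductive Lie algebra, and let $F\in\bC[\fg]^G$ be of arrangement type, with $F(0)=0$. Then both parts of Conjecture \ref{conj} hold for $F$.
\end{thm}

Igusa's $p$-adic form of the conjecture also holds for these polynomials, with no prime excluded; see Theorem \ref{padic}. Both results come from an explicit list of candidate poles, all of which turn out to be roots of $b_F(s)$. Some of these roots are smaller than $-1$. They therefore come neither from jumping numbers nor from the log canonical model, which by Budur, Shi and Zuo \cite{BSZ} gives roots in $[-1,0)$.

The plan of proving that every candidate is a root is that of \cite{BMT}. To find the roots we integrate Bernstein's equation along the fibers of a Slodowy slice. This leads to an $n/d$ problem on $\ft$ with a numerator taken from a Springer representation. The main new point, Proposition \ref{springer}, is that each such representation contains a numerator for which the problem can be solved.

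Our results do not settle Conjecture \ref{conj} for general polynomials. We also make no claim about motivic zeta functions or about orders of poles. The last section contains examples.

\section{Proof of Theorem \ref{main}}

Let $\cA$ be the set of hyperplanes in $f^{-1}(0)$. An {\it edge} $X$ is a nonempty intersection of one or more of them. Let $\vec X$ be the vector space parallel to $X$. The hyperplanes through $X$ give a central essential arrangement $\cA_X$ in $\ft/\vec X$. The edge is {\it dense} if $\cA_X$ is indecomposable, that is, not a product of two arrangements.

Let $f_X$ be the product of the factors of $f$ that vanish on $X$, and put $a_X=\deg f_X$. Let $\fl_X$ be the centralizer of $X$ in $\fg$. Then $\vec X$ is central in $\fl_X$, and $\fg_X=\fl_X/\vec X$ is reductive with Cartan subalgebra $\ft/\vec X$. Its Weyl group fixes $X$ pointwise and acts on $f/f_X$ by a character. This character is trivial because $f/f_X$ is nonzero on $X$. Hence $f_X$ extends to a homogeneous invariant $F_X$ on $\fg_X$, again of arrangement type.

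For a nilpotent $e\in\fg_X$ with adjoint orbit $O_e\subset\fg_X$, put
$$
c(X,e)=\frac{\dim\fg_X-\frac12\dim O_e}{a_X}.
$$
Let $C(F)$ be the finite set of numbers $-c(X,e)$ with $X$ dense.

\begin{prop}\label{cand} All poles of $Z_{top,F}(s)$ belong to $C(F)$.
\end{prop}

This is deduced from its $p$-adic version at the end of the section.

\begin{lem}\label{descent} Let $x=x_s+e$ be the Jordan decomposition of a point of $F^{-1}(0)$, with $x_s\in\ft$, and let $X$ be the smallest edge through $x_s$. The germs $(F,x)$ and $(F_X,e)$ agree up to smooth pullbacks and multiplication by a unit.
\end{lem}

\begin{proof} Since $\cA$ contains the root hyperplanes, the centralizer of $x_s$ is $\fl_X$. The map $G\times\fl_X\to\fg$, $(g,z)\mapsto g(x_s+z)$, is smooth at $(1,e)$, because ${\rm ad}\,x$ is invertible on $\fg/\fl_X$. It pulls $F$ back to $uF_X$, where $u$ is invariant on $\fl_X$ and $u(e)=u(0)\ne0$.
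\end{proof}

\begin{proof}[Proof of part (a) of Theorem \ref{main}] Nilpotent orbits have even dimension, so $a_Xc(X,e)\in\bZ$. By Proposition \ref{cand} and Lemma \ref{descent}, it suffices to show that for dense $X$ every $a_X$-th root of unity is a monodromy eigenvalue of $F_X$ at $0$. We may assume $F=F_X$.

All elements of $F^{-1}(1)$ are regular semisimple. Thus
$$
F^{-1}(1)=(G/T\times f^{-1}(1))/W,
$$
where $T$ is the maximal torus of $G$ centralizing $\ft$, and the monodromy acts on the second factor. Since $H^*(G/T,\bC)$ is the regular representation of $W$, the total cohomologies of $F^{-1}(1)$ and $f^{-1}(1)$ are isomorphic, compatibly with monodromy. On the latter, all $a_X$-th roots of unity occur by \cite[Lemma 2.3]{BMT}.
\end{proof}

For part (b) we first work with a central essential arrangement $\cA$ in $V=\bC^n$, $n\ge2$. Given rational weights $(\beta_H)_{H\in\cA}$, write $\beta(X)=\sum_{H\supset X}\beta_H$. We call a nonzero homogeneous polynomial $g$ {\it balanced} for $\cA$ if there are weights $\beta_H<1$ such that
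\begin{equation}\label{bal}
\begin{aligned}
\beta(0)&=n+\deg g,\\
\beta(X)&<\codim X+\ord_Xg\quad\text{for all edges }X\ne0.
\end{aligned}
\end{equation}

\begin{lem}\label{product} Assume that $\cA$ is indecomposable. Let $V\to V_1\oplus\dots\oplus V_r$ be surjective, $r\ge0$. Let $\cA_j$ be a central essential arrangement in $V_j$ whose pullback is contained in $\cA$, and let $g_j$ be balanced for $\cA_j$. Then $g=g_1\cdots g_r$ is balanced for $\cA$.
\end{lem}

\begin{proof} Let $\beta^*$ be the average of the indicator functions of all bases of $\cA$, that is, of all sets of $n$ independent hyperplanes. Then $\beta^*(X)\le\codim X$. Equality would mean that every basis has $\codim X$ members through $X$, so that $\cA_X$ is a direct factor of $\cA$. Hence the inequality is strict for $X\ne0$.

Choose a basis of each $\cA_j$, and complete their union by a set $B$ to a basis of $\cA$, with indicator function $\beta^0$. Let $\beta$ consist of the given weights on the $\cA_j$, the weight $1$ on $B$, and $0$ elsewhere. Then $\beta(0)=n+\deg g$.

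For an edge $X\neq0$, let $X_j\subset V_j$ be the intersection of the members of $\cA_j$ through $X$, with $X_j=V_j$ if there are none. Let $k$ be the number of members of $B$ through $X$. We have
$$
\beta(X)\le k+\sum_j(\codim X_j+\ord_{X_j}g_j)\le\codim X+\ord_Xg.
$$
If both are equalities, then each $X_j$ is $0$ or $V_j$, and $\beta^0(X)=\codim X>\beta^*(X)$. Therefore $\beta+\epsilon(\beta^*-\beta^0)$ satisfies (\ref{bal}) for small rational $\epsilon>0$. Its entries are all less than $1$.
\end{proof}

The next statement is an $n/d$ theorem with a numerator. Comparing the given exponents with auxiliary log terminal ones is an idea taken from \cite{DY}. The use of the regularized pairing, and of an ample divisor with prescribed signs, follows \cite{BSZ}.

\begin{prop}\label{pole} Let $f$ be a product of linear forms with zero locus $\bigcup_{H\in\cA}H$. Let $g_0$ be a product of equations of members of $\cA$, with repetitions allowed, and let $g$ be balanced for $\cA$. Put $c=(n+\deg g_0g)/\deg f$. There is $u\in\bC[V][1/f]$ such that the meromorphic continuations of
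$$
I(s;\psi,h)=\int_V\psi\,h\,\bar u\,|f|^{2s}\,dx\,d\bar x,\qquad\psi\in C_c^\infty(V),
$$
have the following properties.
\begin{enumerate}
\item[(i)] $I(s;\psi,fg_0)$ is regular at $s=-c$ for every $\psi$.
\item[(ii)] $I(s;\psi,g_0g)$ has a pole at $s=-c$ if $\psi=1$ near $0$.
\end{enumerate}
\end{prop}

\begin{proof} Blow up all edges in order of increasing dimension. This is a log resolution of $f$, with one divisor $E_X$ for each edge. Put $E=E_0$, $m=n-1$, $B_X=E_X\cap E$ and $B=\sum_{X\ne0}B_X$. The variety $U=E\smallsetminus B$ is the complement of the projectivized arrangement, and is affine.

Let $h\in\bC[V][1/f]$ be homogeneous of degree $\deg g_0g$. The form $hf^{-c}dx$ is invariant under dilations. Its residue $\rho(h)$ along $E$ is an $m$-form on $U$ with coefficients in a fixed unitary local system of rank one, and all algebraic forms of this kind arise in this way. As a logarithmic form, $\rho(h)$ has order $\ord_Xh+\codim X-ca_X$ along $B_X$.

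For $p=(p_X)$ with $p_X\in-ca_X+\bZ$, let $M(p)$ be the extension of the corresponding flat line bundle to $E$ whose connection has residue $p_X$ along $B_X$. Write $\mathbf H(p)$ for the $m$-th hypercohomology of $\Omega_E^\bullet(\log B)\otimes M(p)$. We use the following form of duality \cite[Lemma 3.2]{BSZ}. Suppose that
\begin{equation}\label{opp}
\text{if $p_X\in\bZ$, then exactly one of $p_X$, $q_X$ is positive.}
\end{equation}
Give the bundles $\mathcal O(B_X)$ smooth metrics, and let $s_X$ be their canonical sections. Then $\int_U\prod\|s_X\|^{2a_Xw}\,\xi\wedge\bar\eta$ continues holomorphically to $w=0$, and its value there is a perfect pairing of $\mathbf H(p)$ with $\overline{\mathbf H(q)}$.

Choose weights as in (\ref{bal}). After a small perturbation, $\beta(X)\notin\bZ$ for $X\ne0$. Put
$$
t_X=\beta(X)+\ord_Xg_0-ca_X,\qquad p_X=\lceil\beta(X)\rceil+\ord_Xg_0-ca_X.
$$
By (\ref{bal}), $\rho(g_0g)$ is a nonzero section of $\Omega^m_E(\log B)\otimes M(p)$. If $\ell_H$ is an equation of $H$, then $g_0f^{-c}\prod\ell_H^{\beta_H}$ has degree zero. Hence $\sum t_XB_X\sim_\bQ0$, and
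$$
M(p)^{-1}\sim_\bQ\sum(p_X-t_X)B_X,\qquad 0<p_X-t_X<1.
$$
Since $U$ is affine, the Esnault-Viehweg vanishing theorem \cite[\S6]{EV} gives $H^j(E,\Omega^i_E(\log B)\otimes M(p))=0$ for $i+j\ne m$. Thus $\rho(g_0g)$ has nonzero class in $\mathbf H(p)$.

If $p_X\in\bZ$, then $t_X\ne0$, and $t_X>0$ if and only if $p_X>0$. The $B_X$ generate ${\rm Pic}(E)$, so we can add to $\sum t_XB_X$ a small ample $\bQ$-divisor supported on $B$. We obtain an ample divisor $\sum t'_XB_X$ in which no nonzero $t_X$ has changed sign. Let $q=p-Nt'$, with $N$ large and divisible. Then (\ref{opp}) holds. By Serre vanishing, $\mathbf H(q)$ is spanned by global sections of $\Omega^m_E(\log B)\otimes M(q)$. We choose such a section $\rho(u)$ that pairs nontrivially with $\rho(g_0g)$.

Put $w=s+c$. In local coordinates on the resolution, each of our integrands is a smooth form times a product of factors
$$
z_X^{A_X}\bar z_X^{A'_X}|z_X|^{2a_Xw-2},\qquad A_X-A'_X\in\bZ.
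$$
Such a factor can produce a pole at $w=0$ only if $A_X,A'_X\in\bZ_{\le0}$; see \cite[\S5.3]{Ig} or \cite[Lemma 3.1]{BSZ}. For $X\ne0$ we may take $(A_X,A'_X)=(p_X,q_X)$ in both (i) and (ii). In (i) this uses $\lceil\beta(X)\rceil\le a_X$. By (\ref{opp}), these divisors give no pole. In (i) we also have $A_0=\deg f-\deg g>0$, because $\deg g<\beta(0)<\deg f$. This proves (i).

In (ii) it follows that test functions supported away from $0$ give no pole, so we may take $\psi$ radial. In polar coordinates, $I(s;\psi,g_0g)$ is a nonzero constant times
$$
\int_0^\infty\psi(r)\,r^{2w\deg f}\,\frac{dr}r\cdot\int_U\left(\frac{|f|}{\|x\|^{\deg f}}\right)^{2w}\rho(g_0g)\wedge\overline{\rho(u)}.
$$
The first factor has a pole at $w=0$. The second is regular and nonzero there, by the choice of $u$.
\end{proof}

We now return to $\fg$. Let $\cB$ be its flag variety and $\cB_e\subset\cB$ the Springer fiber of a nilpotent element $e$. It has dimension $d_e=|\Phi^+|-\frac12\dim O_e$. After identifying $\ft$ with $\ft^*$, each $\lambda\in\ft$ has a class $[\lambda]\in H^2(\cB,\bC)$. Put
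$$
\sigma_e=\Big\{\lambda\mapsto\int_\gamma[\lambda]^{d_e}\ \Big|\ \gamma\in H_{2d_e}(\cB_e,\bC)\Big\}\subset\bC[\ft]_{d_e}.
$$
This is the Springer representation of $O_e$ with the trivial local system, normalized so that the regular orbit gives the trivial representation. We use three known facts.
\begin{enumerate}
\item[(S1)] The $W$-module $\sigma_e$ is irreducible and occurs exactly once in $\bC[\ft]_{d_e}$. No representation attached to $O_e$, with any local system, occurs in a degree less than $d_e$ \cite{BM}.
\item[(S2)] Suppose that the restriction of $\sigma_e$ to the Weyl group of a Levi subalgebra $\fl$ contains a representation attached to $e'\in\fl$. Then $e'\in\overline{O_e}$. Indeed, $\sigma_e$ occurs in $H^*(\cB_{e'})$ by the induction theorem \cite{Lu1}, and this forces $e'\in\overline{O_e}$ by \cite{BM}.
\item[(S3)] Unless $O_e$ is both rigid and special, $\sigma_e$ is a truncated induction from a proper reflection subgroup $W_1\subset W$. More precisely, it contains a space $\sigma_{e_1}$ coming from a reductive Lie algebra with Weyl group $W_1$. See \cite{LS} for induced orbits and \cite{Lu2} for non-special ones.
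\end{enumerate}
For a reflection subgroup $W'\subset W$, let $\Delta_{W'}$ be the product of the positive roots whose reflections lie in $W'$.

\begin{prop}\label{springer} Let $\cA$ be a central, essential, indecomposable arrangement in $\ft$ containing the root hyperplanes, with $\dim\ft\ge2$. For every nilpotent $e$ there are a reflection subgroup $W'\subset W$ and a $W'$-invariant polynomial $g$, balanced for $\cA$, such that $\Delta_{W'}\,g\in\sigma_e$.
\end{prop}

\begin{proof} By Lemma \ref{product}, it is enough to find $W'$ and an invariant $g=g_1\cdots g_r$ with $\Delta_{W'}g\in\sigma_e$, where the $g_j$ are balanced for the reflection arrangements of mutually orthogonal reflection subgroups of $W$. This assertion does not involve $\cA$, and we prove it by induction on $|W|$. It is compatible with products, so we may assume that $\fg$ is simple.

\smallskip
\noindent{\it Classical types.} We use the description of the irreducible representations in their lowest degree; see \cite[\S11.4]{Ca} and \cite[\S\S5.4--5.6]{GP}. In types $A$, $B$ and $C$, each of them contains some $\Delta_{W'}$. The same holds in type $D_k$ for the two representations attached to a pair of equal partitions. In these cases we take $g=1$.

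The other representations in type $D_k$, $k\ge4$, are attached to pairs of distinct partitions, of sizes $j\le k-j$. If $j=k-j$, the representation occurs twice in its lowest degree, which is excluded by (S1). If $j<k-j$, it contains $\Delta_{W'}\,x_1\cdots x_j$, where $W'$ is a product of groups of type $D$ fixing $x_1\cdots x_j$. It remains to show that $x_1\cdots x_j$ is balanced for the hyperplanes $x_i\pm x_{i'}=0$ when $1\le j<k/2$. Note that $k-j\ge3$.

Let $J=\{1,\dots,j\}$. Give both hyperplanes $x_i\pm x_{i'}=0$ the weight $\beta_t$, where $t=|\{i,i'\}\cap J|$, and require
$$
(j-1)\beta_2+(k-j)\beta_1=2,\qquad j\beta_1+(k-j-1)\beta_0=1.
$$
For $j=1$ this gives $\beta_1=2/(k-1)<1$. For $j\ge2$ choose
$$
\frac1{k-j}<\beta_1<\min\Big(\frac1j,\frac2{k-j}\Big),
$$
so that $\beta_1<1/2$ and $0<(j-1)\beta_2<1$. All weights are positive.

For a nonempty $R\subset\{1,\dots,k\}$, let $\beta[R]$ be the sum of the weights of the pairs in $R$. The two equations give
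\begin{equation}\label{typeD}
2\beta[R]\le|R|+|R\cap J|,
\end{equation}
with equality exactly for the full set. We claim also that
\begin{equation}\label{typeA}
\beta[R]<|R|-1\quad\text{if }|R|\ge2.
\end{equation}
If $|R\smallsetminus J|\ge2$, this follows from (\ref{typeD}) and $k-j\ge3$. Otherwise put $t=|R\cap J|$. If $R\subset J$, then $\beta[R]=\binom t2\beta_2<t/2\le t-1$. If $|R\smallsetminus J|=1$, then $\beta[R]=\binom t2\beta_2+t\beta_1<t$. This proves (\ref{typeA}), and in particular all weights are less than $1$.

An edge is given by a set of vanishing coordinates, together with blocks of coordinates that are equal up to sign. Applying (\ref{typeD}) to the former and (\ref{typeA}) to the latter gives (\ref{bal}).

\smallskip
\noindent{\it Exceptional types.} For $e=0$ take $W'=W$ and $g=1$. By (S3) and induction, only the nonzero rigid special orbits remain. By the tables in \cite{dGE} and \cite[\S8.4]{CM}, there are none in $G_2$, and the others are
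$$
\begin{array}{ll}
F_4:&\widetilde A_1,\ A_1+\widetilde A_1;\\
E_6:&A_1;\\
E_7:&A_1,\ 2A_1,\ A_2+2A_1;\\
E_8:&A_1,\ 2A_1,\ A_2+A_1,\ A_2+2A_1,\ D_4(a_1)+A_1.
\end{array}
$$
For a nilpotent orbit $O$ of a simple Lie algebra $\mathfrak s$, put
$$
\theta(\mathfrak s,O)=\frac{\dim O-2\,{\rm rank}\,\mathfrak s}{|\Phi(\mathfrak s)|}.
$$
We take $W'=1$, any nonzero $g\in\sigma_e$, and the constant weight $1-\theta(\fg,O_e)$. This satisfies the equality in (\ref{bal}).

Let $X\ne0$ be an edge of the reflection arrangement, and let $v$ be the least order along $X$ of an element of $\sigma_e$. Taking leading terms along $X$, we see that some constituent of $\sigma_e$, restricted to the Weyl group of $\fl_X$, occurs in $\bC[\ft/X]_v$. By (S1) and (S2), the simple factors $\mathfrak s_i$ of $\fl_X$ have nilpotent orbits $O_i\subset\overline{O_e}$ such that
$$
\ord_Xg\ge v\ge\sum_i\Big(|\Phi^+(\mathfrak s_i)|-\tfrac12\dim O_i\Big).
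$$
Hence $g$ is balanced provided that $\theta(\fg,O_e)>0$ and
\begin{equation}\label{theta}
\theta(\mathfrak s,O)<\theta(\fg,O_e)
\end{equation}
for each simple factor $\mathfrak s$ of a proper Levi subalgebra and each orbit $O\subset\mathfrak s\cap\overline{O_e}$.

We check this from the orbit dimensions in \cite[\S\S6.1, 8.4]{CM}, using that Bala-Carter labels are preserved by inclusions of Levi subalgebras. In $F_4$ the two orbits have dimensions $22$ and $28$. The right side of (\ref{theta}) is $7/24$ and $5/12$, and the left side is at most $1/4$ and $1/3$, respectively.

In type $E$ we view all the algebras inside $E_8$. The five orbits of $E_8$ have dimensions $58$, $92$, $136$, $146$ and $176$. For each of them, the table gives the maximum of $\theta(\mathfrak s,O)$ over the $O$ contained in its closure. To compute it, it suffices to exclude the labels of larger dimension in $E_8$, and the label $D_4$, which is not in the closure of $D_4(a_1)+A_1$.
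$$
\begin{array}{l|ccccc}
&A_{1},\dots,A_7&D_{4},\dots,D_7&E_6&E_7&E_8\\ \hline
A_1&0&1/10&5/36&10/63&21/120\\
2A_1&1/5&4/15&10/36&19/63&38/120\\
A_2+A_1&2/5&7/15&17/36&31/63&60/120\\
A_2+2A_1&3/7&1/2&19/36&34/63&65/120\\
D_4(a_1)+A_1&15/28&3/5&23/36&41/63&80/120
\end{array}
$$
For each orbit on our list, the entry in the column of $\fg$ is $\theta(\fg,O_e)$. Every row is strictly increasing, which gives (\ref{theta}).
\end{proof}

\begin{thm}\label{roots} Every element of $C(F)$ is a root of $b_F(s)$.
\end{thm}

\begin{proof} Local $b$-functions divide $b_F(s)$, and are unchanged by smooth pullback and by multiplication by a unit. By Lemma \ref{descent}, we may assume that $\cA$ is central, essential and indecomposable, and consider $c=c(0,e)$. Put $n=\dim\ft$.

If $n=1$, then up to a scalar either $F=x^k$ on $\bC$, or $F=Q^k$ for a nondegenerate quadratic form $Q$ on $\mathfrak{sl}_2$. The claim follows from $b_x(s)=s+1$ and $b_Q(s)=(s+1)(s+\frac32)$. Assume from now on that $n\ge2$.

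Let $S$ be a Slodowy slice at $e$. The map $G\times S\to\fg$ is smooth, so $b(s):=b_{F|_S}(s)$ divides $b_F(s)$. Let $y=(y_1,\dots,y_n):S\to\ft/W$ be given by basic invariants.

We recall the simultaneous resolution $\widetilde S\to\ft$ of $y$; see \cite{Sl}, \cite{LNS}. It is smooth, and is trivial as a $C^\infty$ fibration. Its fibers have dimension $2d_e$ and the homotopy type of $\cB_e$. For regular $\lambda$, the fiber $\widetilde S_\lambda$ is the fiber of $y$ over the image of $\lambda$. There is a relative holomorphic symplectic form $\omega$, equal to the Kirillov-Kostant form on these fibers. After rescaling by a constant, its class on $\widetilde S_\lambda$ is $[\lambda]$. The form $\omega^{d_e}\wedge dy$ is nowhere zero on the smooth locus of $y$, whose complement has codimension at least two. It is therefore a constant volume form $dx$ on the affine space $S$.

For $\gamma\in H_{2d_e}(\cB_e,\bC)$ and $h\in\bC[S]$, define a holomorphic function on $\ft$ by
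$$
\pi_h(\lambda)=\int_{\gamma_\lambda}h\,\omega^{d_e},
$$
where $\gamma_\lambda$ is the transport of $\gamma$ to $\widetilde S_\lambda$. Integrals of this kind are classical in Springer theory; compare \cite{Ro}. The equalities $\widetilde S_\lambda=\widetilde S_{w\lambda}$ for regular $\lambda$ define an action of $W$ on $H_{2d_e}(\cB_e,\bC)$, for which each map $\gamma\mapsto\pi_h$ is equivariant. The image of $\gamma\mapsto\pi_1$ is $\sigma_e$.

Take $W'$ and $g$ from Proposition \ref{springer}, and choose $\gamma$ with $\pi_1=\Delta_{W'}g$. After averaging, we may assume that $W'$ acts on $\gamma$ by the sign character. Then every $\pi_h$ is divisible by $\Delta_{W'}$.

Write $b(s)F^s=P(s)F^{s+1}$ on $S$, and let $P^*$ be the formal adjoint of $P$. By the chain rule there are finitely many $h_\kappa\in\bC[S][s]$ such that
$$
P^*(\varphi\circ y)=\sum_\kappa h_\kappa\cdot(\partial_y^\kappa\varphi)\circ y
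$$
for all $\varphi$. We claim that on $f\ne0$ in $\ft$, where the $y_i$ are local coordinates,
\begin{equation}\label{push}
b(s)f^s\pi_1=\sum_\kappa(-\partial_y)^\kappa\big(f^{s+1}\pi_{h_\kappa}\big).
\end{equation}
To see this at a point $y^0$, take $\varphi=\prod(y_i-y_i^0)^{-1}$. Let $\Gamma\subset S$ be the compact cycle swept out by $\gamma_\lambda$ over a small torus $|y_i-y^0_i|=\epsilon$. The function $F^s$ is single-valued near $\Gamma$, and Stokes' formula gives
$$
b(s)\int_\Gamma\varphi F^s\,dx=\int_\Gamma P^*(\varphi\circ y)F^{s+1}\,dx.
$$
Integrating first along the fibers of $y$ and then applying Cauchy's formula, we get (\ref{push}).

Put $\Delta=\Delta_W$, and normalize the $y_i$ so that $dy=\Delta\,d\lambda$ on $\ft$. Apply Proposition \ref{pole} with $g_0=\Delta\Delta_{W'}$. The number $c$ appearing there is ours, since
$$
n+\deg g_0g=n+|\Phi^+|+d_e=\dim\fg-\tfrac12\dim O_e.
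$$
Choose $\psi\in C_c^\infty(\ft/W)$ equal to $1$ near $0$. Multiply (\ref{push}) by $\psi\,\bar f^s\,(\bar u/\bar\Delta)\,dy\,d\bar y$ and integrate over $\ft$. The vector fields $\partial_{y_i}$ have poles only along the root hyperplanes, on which $f$ vanishes. For ${\rm Re}\,s\gg0$ we may therefore integrate by parts, and obtain
$$
b(s)\,I(s;\psi,g_0g)=\sum_\kappa I\Big(s;\ \frac{\pi_{h_\kappa}}{\Delta_{W'}}\,\partial_y^\kappa\psi,\ fg_0\Big).
$$
The test functions on the right are smooth on $\ft$, compactly supported, and polynomial in $s$. So the right side is regular at $-c$, while $I(s;\psi,g_0g)$ has a pole there. Hence $b(-c)=0$.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{main}] Combine Proposition \ref{cand} and Theorem \ref{roots}.
\end{proof}

\begin{subs}{\bf The $p$-adic case.} Let $K$ be a finite extension of $\bQ_p$, and fix an embedding $\overline K\subset\bC$. Let $\fg$ be a reductive Lie algebra over $K$, not necessarily split, and let $F\in K[\fg]$. For a locally constant compactly supported function $\varphi$ and a unitary character $\tau$ of $K^*$, Igusa's zeta function is the meromorphic continuation of
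$$
Z_F(s;\varphi,\tau)=\int_{\fg(K)}\varphi\,\tau(F)\,|F|^s\,dx.
$$
Igusa's conjecture \cite{Ig} predicts that, for a polynomial over a number field and almost all primes, the real parts of the poles are roots of $b_F(s)$.
\end{subs}

\begin{thm}\label{padic} Suppose that $F$ is of arrangement type over $\bC$. For all $p$, $K$, $\varphi$ and $\tau$, the real part of every pole of $Z_F(s;\varphi,\tau)$ lies in $C(F)$, and hence is a root of $b_F(s)$.
\end{thm}

\begin{proof} The last assertion is Theorem \ref{roots}. For the first we use descent and homogeneity, as in Harish-Chandra's treatment of Shalika germs \cite{HC}. We argue by induction on $\dim\fg$, for all $K$ at once. It suffices to treat $\varphi$ supported near a point $x=x_s+e$ with $F(x)=0$.

The construction in Lemma \ref{descent} is defined over $K$. Indeed, up to a scalar $F_X$ is the initial form of $F(x_s+z)$ on the centralizer of $x_s$, and $\vec X$ is the space of central translations preserving it. Submersions and units only change the test function. Since $C(F_X)\subset C(F)$, we may replace $(F,x)$ by $(F_X,e)$. If $\dim X>0$, induction applies.

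Suppose that $X$ is not dense, and let $\bigoplus\ft_i$ be the decomposition of $\ft/\vec X$ into the indecomposable factors of $\cA_X$. Each root belongs to one factor $\ft_i$. Its reflection permutes the factors and fixes the others pointwise, so its coroot lies in $\ft_i$. Thus over $\overline K$ we have $\fg_X=\bigoplus\fg_i$ and $F_X=\prod F_i$, with $F_i$ of arrangement type.

The Galois group permutes the ideals $\fg_i$. Over $K$, therefore, $\fg_X$ is a product of restrictions of scalars from finite extensions $K_i$, and $F_X$ is a constant times a product of norms $N_{K_i/K}(F_i)$. The zeta function is then a finite sum of products of zeta functions of the $F_i$ over the $K_i$, up to a factor without poles. Since $C(F_i)\subset C(F)$, induction applies again.

We may now assume that $\cA$ is central, essential and indecomposable. The assertion is known near all points that are not nilpotent, because for these $\dim X>0$. For nilpotent $e$ we use descending induction on $\dim O_e$.

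Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ over $K$, and let $S=e+\ker({\rm ad}\,e^-)$. Since $G\times S\to\fg$ is smooth, we may work with $F|_S$. The action $t\cdot z=t^2\,{\rm Ad}(t^{-h})z$ contracts $S$ to $e$ and multiplies $F$ by $t^{2\deg F}$. An irreducible $\mathfrak{sl}_2$-summand of $\fg$ of dimension $k$ contributes one coordinate on $S$, of weight $k+1$. So the sum of the weights is $\nu=2\dim\fg-\dim O_e$.

Every nilpotent point of $S$ other than $e$ has a larger orbit. The assertion therefore holds for test functions on $S(K)$ supported away from $e$. If $\varpi$ is a uniformizer, then $\varphi(z)-\varphi(\varpi^{-1}\cdot z)$ is such a function. Its zeta function is
$$
\Big(1-\tau(\varpi)^{2\deg F}\,|\varpi|^{\nu+2s\deg F}\Big)Z_{F|_S}(s;\varphi,\tau).
$$
The zeros of the first factor have real part $-\nu/(2\deg F)=-c(0,e)$, which completes the induction.
\end{proof}

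\begin{proof}[Proof of Proposition \ref{cand}] The algebra $\fg$, the factors of $f$ and a log resolution of $F$ are defined over a finitely generated $\overline\bQ$-algebra. A general specialization to $\overline\bQ$ changes neither $Z_{top,F}(s)$ nor $C(F)$. We may thus assume that $F$ is defined over a number field. By \cite[Th\'eor\`eme 2.2]{DL}, each pole of $Z_{top,F}(s)$ is then a pole of the local Igusa zeta function of $F$ over some $p$-adic field. It lies in $C(F)$ by Theorem \ref{padic}.
\end{proof}

\section{Examples}

For abelian $\fg$ the only nilpotent element is $0$, and $c(X,0)=(\codim X)/a_X$. Theorem \ref{roots} is then the $n/d$ theorem of \cite{DY}. We give some non-abelian examples.

\begin{example} Let $\varrho$ be a representation of a semisimple $\fg$, and let $F(x)$ be the lowest coefficient of $\det(t-\varrho(x))$ that is not identically zero. Up to sign, $f$ is the product of the nonzero weights of $\varrho$. So Theorems \ref{main} and \ref{padic} apply whenever each root is proportional to a nonzero weight. If $\fg$ is simple and simply laced, this holds for every nontrivial representation of the adjoint group.
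\end{example}

\begin{example} Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of an $n\times n$ matrix. The theorems apply to the discriminant $\prod_{i<j}(\lambda_i-\lambda_j)^2$ multiplied by any number of non-constant Galois resolvents
$$
\prod_{w\in S_n}\big(u_0+u_1\lambda_{w(1)}+\dots+u_n\lambda_{w(n)}\big),\qquad u_i\in\bC.
$$
For the discriminant alone, a dense edge is given by the equality of $k$ eigenvalues, $2\le k\le n$. Here $\fg_X=\mathfrak{sl}_k$ and $a_X=k(k-1)$. We obtain the roots
$$
-\frac{k^2+m_1^2+\dots+m_r^2-2}{2k(k-1)},
$$
where $m_1+\dots+m_r=k$ runs over the partitions of $k$. For $n=3$ these are $-5/6$, $-1$, $-4/3$ and $-3/2$.
\end{example}

\begin{rem} The proof needs the root hyperplanes to lie in $\cA$. Take $F=\det$ on $\mathfrak{sl}_3$, so that $\cA$ consists of three lines in a plane. For a regular nilpotent $e$, the formula gives $c(0,e)=5/3$. However, $F$ is a coordinate on the Slodowy slice at $e$, so its $b$-function there is $s+1$. To remove the hypothesis, one would have to decide which candidates cancel, and we have not done this.
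\end{rem}

\end{document}
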